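\documentclass[aps,prd,preprint]{revtex4-1}
\usepackage{amsmath,amssymb}
\newcommand{\E}{\mathbb{E}}
\newcommand{\RE}{\operatorname{Re}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{Data series subtraction with arbitrary background noise and unknown feedback}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
In LISA Pathfinder and similar instruments, the background noise is obtained as the residual of a fit of several measured series to the main one. When the noise spectrum is unknown, this fit can be done by minimising the sum of the logarithms of Welch's periodogram of the residuals. That method was derived for stationary Gaussian noise, independent Fourier coefficients, and subtracted series that do not respond to the noise. In this paper we remove all three assumptions. The noise may be any fixed sequence of bounded power whose periodogram is not too often close to zero, and it may feed back into the subtracted series through an unknown linear loop with a delay. In exchange, those series must contain a broadband Gaussian excitation, which need not be observed. We prove that, if the sum extends to the Nyquist frequency, the estimate converges as the inverse square root of the record length and is asymptotically normal, and that the residuals reproduce the periodogram of the noise. We give error estimates with asymptotically exact coverage for windowed, overlapping stretches. For stationary ergodic noise above a Gaussian floor, with no smoothness condition on its spectrum, $N_s$ stretches come within a factor $1+O(1/N_s)$ of the covariance that closed-loop identification attains for rational noise spectra. Finally, we show that the whole band is needed: from ideally low-passed data no method can identify the parameters in general.
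\end{abstract}

\maketitle

\section{Introduction}

LISA Pathfinder (LPF) measured the relative acceleration of two test-masses in order to bound the stray forces that disturb their free fall. Those forces were never recorded on their own. They were recovered by subtracting other measured series from the acceleration, through filters whose parameters were fitted to the data. The power spectral density (PSD) of the background, which would normally set the weights of such a fit, was thus one of its outputs.

Vitale \emph{et al.} \cite{Vitale} resolved this circularity by marginalising over the value of the PSD at each frequency, extending a result of R\"over \emph{et al.} \cite{Rover} to Welch's averaged periodogram \cite{Welch}. The fit then minimises the sum of the logarithms of the periodogram of the residuals. This ``logarithmic likelihood'' (LL) and its variants have since served for calibration and noise projection \cite{Armano,Sala}.

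The derivation of the LL rests on three idealisations. First, the background is stationary and Gaussian. Second, the Discrete Fourier Transform (DFT) coefficients are independent across frequencies and across overlapping stretches. When all coefficients are kept this fails, and Ref.~\cite{Vitale} rescales the likelihood by a factor $\gamma$ chosen by simulation. Third, the subtracted series are treated as given. In an instrument like LPF, however, many of them are signals inside control loops, and they respond to the very noise one wants to measure.

Three lines of work bear on these points:
\begin{enumerate}
\item Within the stationary Gaussian model, recent studies treat small numbers of periodograms \cite{Sala} and the correlations induced by windows \cite{Burke}. The underlying statistics goes back to Neyman and Scott \cite{NS} and Hannan \cite{Hannan}.

\item Feedback can be handled by a noise model whose flexibility grows with the record \cite{Espasa,LW,FL}. The strongest guarantee of this kind known to us is that of Galrinho \emph{et al.} \cite{Galrinho}. It requires the noise to be a rational, stable and inversely stable filter of martingale differences with constant variance. It is also known that a closed-loop likelihood restricted to part of the band acquires a Jacobian term that depends on the loop \cite{Engle,PS}.

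\item Arbitrary, even adversarial, noise can be tolerated when a random input is injected \cite{Granichin,Simchowitz}. These methods use a record of that input. Instrumental-variable methods for unknown controllers need such a record too \cite{AlTawaha}.
\end{enumerate}

Our approach keeps the LL, and takes from point 3 the idea that the randomness may be placed in the excitation rather than in the noise. It needs no noise model, no knowledge of the controller and no record of the excitation. To our knowledge, no earlier method has been shown to give valid error estimates under these conditions. We show that:
\begin{enumerate}
\item The LL estimate is consistent at the usual rate and asymptotically normal for essentially any noise sequence, inside an unknown loop, with a fixed number of windowed and overlapping stretches.
\item Its covariance can be estimated from the data, with no factor $\gamma$.
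\item For stationary noise it comes arbitrarily close to the covariance of Ref.~\cite{Galrinho}, with no smoothness condition on the noise spectrum.
\item The sum must cover the whole band, and no other method can avoid this.
\end{enumerate}

The paper is organised as follows. Sec.~\ref{sec:method} gives the model and the results, Sec.~\ref{sec:examples} works out two examples, and Sec.~\ref{sec:disc} discusses the limitations. The proofs are in the appendices, Secs.~\ref{app:dft} to \ref{app:rest}.

\section{\label{sec:method}The logarithmic likelihood with arbitrary noise and unknown feedback}

\subsection{Building up the model}

By a \emph{filter} we mean a real sequence $F_j$ with $\|F\|\equiv\sum_j(1+|j|)|F_j|<\infty$. Its transfer function is $F(\omega)=\sum_jF_je^{-ij\omega}$. It is \emph{causal} if $F_j=0$ for $j<0$, and \emph{strictly causal} if also $F_0=0$. Products of filters are filters.

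We observe the main series $a[n]$ and a vector $x[n]$ of $q$ further series, for $0\le n<N$. They obey
\begin{equation}
\label{eq:model}
a=G_{\theta_0}^{T}*x+g,\qquad x=K*g+w ,
\end{equation}
where $*$ is time convolution. The vector of filters $G_\theta$ is the fitting model, with $\theta\in\mathbb{R}^p$, and $g$ is the background noise. The vector of filters $K$ is the response of the subtracted series to the noise, and $w$ is the part of $x$ excited by other sources. For instance, a stable loop $x=H*a+x_{\rm ext}$ gives $K=(1-HG_{\theta_0}^T)^{-1}H$ and $w=(1-HG_{\theta_0}^T)^{-1}*x_{\rm ext}$. A series outside every loop has a zero entry in $K$. Neither $K$ nor $w$ is known.

We cut the record into $N_s$ stretches of even length $L$, starting at the integers $n_s=(s-1)hL$, with $0<h\le1$. Thus $N=L+(N_s-1)hL$. The window $v(t)$ is twice continuously differentiable on $[0,1]$, positive in the interior, zero at the ends and outside, and has $\int v^2dt=1$. For any scalar series $z$, we collect the coefficients
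\begin{equation}
\label{eq:dft}
\tilde z_{k,s}=\frac{1}{\sqrt L}\sum_{n=0}^{L-1}v(n/L)\,z[n_s+n]\,e^{-i\omega_kn},\qquad \omega_k=\frac{2\pi k}{L},
\end{equation}
into a vector $\tilde z_k\in\mathbb{C}^{N_s}$. For a vector series, $\tilde z_k$ is a matrix with one column per channel. We write
\begin{equation}
g_k=\tilde g_k,\qquad W_k=\tilde w_k,\qquad R_k=|g_k|^2 ,
\end{equation}
with $|\cdot|$ the Euclidean norm, so that $R_k/N_s$ is Welch's periodogram of the noise. Sums over $k$ run over $Q=\{k_0,\dots,L/2-1\}$, with $k_0\ge1$ fixed, unless stated otherwise.

We let $L\to\infty$ with $h$ and $N_s\ge q+2$ fixed, and make four hypotheses.
\begin{enumerate}
\item[H1.] $\theta_0$ is interior to a compact convex set $\Theta$. The filters $G_\theta$ are causal, and three times continuously differentiable in $\theta$ in the norm $\|\cdot\|$. Moreover $G_\theta\ne G_{\theta_0}$ for $\theta\neq\theta_0$, and the $p$ derivatives of $G_\theta$ at $\theta_0$ are linearly independent.
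\item[H2.] $K$ is strictly causal.
\item[H3.] $w$ is a zero-mean stationary Gaussian process. The eigenvalues of its spectral matrix $S_w(\omega)$ are bounded above and away from zero.
\item[H4.] $g$ is a non-random sequence, which may change with $L$. For some constant $A$,
\begin{equation}
\label{eq:H4}
\sum_{n=-j}^{N-1}g[n]^2\le A(N+j)\quad\text{for all }j\ge0,\qquad \sum_kR_k^{-3/2}\le AL .
\end{equation}
\end{enumerate}

The first inequality bounds the power of the noise. The second says that its periodogram is not too often close to zero. Nothing else is asked of $g$. It may contain lines, glitches and changes of level, and it may be chosen with full knowledge of everything except the realisation of $w$.

Our results hold along every sequence of noise records obeying H4, and hence uniformly over such records. They therefore extend, by conditioning, to any random $g$ independent of $w$ for which the smallest admissible $A$ is bounded in probability. The first inequality holds in this sense for every stationary noise of finite variance. The second holds whenever $g$ has a \emph{Gaussian floor}, that is, an additive stationary Gaussian component, independent of the rest, with PSD bounded away from zero (Sec.~\ref{app:dft}). The floor may be arbitrarily low.

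Some hypothesis like H3 is unavoidable. If $x$ were deterministic and $g$ arbitrary, any change of $\theta$ could be absorbed into $g$.

\subsection{Fitting}

The estimate $\hat\theta$ is any minimiser over $\Theta$ of
\begin{equation}
\label{eq:LL}
\Lambda(\theta)=\sum_k\log|r_k(\theta)|^2,\qquad r_k(\theta)=\tilde a_k-\tilde x_kG_\theta(\omega_k).
\end{equation}
Up to a constant, the log-likelihood of Ref.~\cite{Vitale} is $-N_s\Lambda$.

We first outline why the logarithm is insensitive to feedback. Put $\Delta=G_\theta-G_{\theta_0}$ and $\alpha=1-K^T\Delta$, and let a subscript $k$ on a transfer function denote its value at $\omega_k$. Apart from a small error due to the window, the residual equals
\begin{equation}
\label{eq:rho}
\rho_k(\theta)=\alpha_kg_k-W_k\Delta_k .
\end{equation}
The loop thus multiplies the noise by $\alpha_k$. In the sum of logarithms this adds $\sum_k\log|\alpha_k|^2$, a term in which the noise does not appear. As a function of $e^{-i\omega}$, $\alpha$ is analytic in the unit disk and equals one at its centre. Jensen's formula then gives
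\begin{equation}
\label{eq:jensen}
\int_{-\pi}^{\pi}\log|\alpha(\omega)|^2d\omega\ge0 ,
\end{equation}
with equality near $\theta_0$. Over the whole band, therefore, a wrong parameter cannot use the loop to lower the cost, while the term $W_k\Delta_k$ raises it on average.

Eq.~\ref{eq:jensen} also underlies closed-loop prediction-error methods \cite{FL}, and sums like Eq.~\ref{eq:LL} have long been used to estimate prediction variances \cite{HN}. What we exploit here is that the cancellation holds for each realisation of the noise, and not just on average.

Let $D(\omega)$ be the $q\times p$ matrix $\partial G_\theta(\omega)/\partial\theta$ at $\theta_0$, and let $\Pi_k$ project orthogonally to $g_k$. Define $p$-vectors $u_k$ and symmetric matrices $V$ and $J$ by
\begin{equation}
\label{eq:JV}
u_k^T=\frac{2\RE\,(g_k^\dagger W_kD_k)}{R_k},\qquad
V=\operatorname{Cov}\Big(\sum_ku_k\Big),\qquad
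e^TJe=2\sum_k\frac{\E|\Pi_kW_kD_ke|^2}{R_k}
\end{equation}
for real vectors $e$. Here $\E$ is the average over $w$. We use $O_P$ and $o_P$ for orders of magnitude in probability.

\medskip\noindent\textbf{Result 1.} \emph{Under H1--H4, the eigenvalues of $J/L$ and $V/L$ are bounded above and away from zero for large $L$, and}
\begin{equation}
\label{eq:expansion}
\hat\theta-\theta_0=J^{-1}\sum_ku_k+o_P(L^{-1/2}).
\end{equation}
\emph{The sum is exactly Gaussian with zero mean, so $\hat\theta$ is asymptotically normal about $\theta_0$ with covariance $\Sigma=J^{-1}VJ^{-1}$. Furthermore, the relative errors $|r_k(\hat\theta)|^2/R_k-1$ tend to zero in probability, uniformly in $k$, and their root mean square over $Q$ is $O_P(L^{-1/2})$.}
\medskip

The last statement concerns the main goal of the subtraction. The residuals yield, bin by bin, the periodogram that one would have obtained by observing $g$ directly.

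\subsection{Correlated DFT coefficients and the uncertainty on the parameters}

The matrix $V$ contains all the correlations due to the window and the overlap. It cannot be evaluated directly, because $w$ is not observed. What can be computed is the gradient $\psi_k$ of $\log|r_k(\theta)|^2$ at $\hat\theta$. This is close to $-u_k-m(\omega_k)$, where
\begin{equation}
\label{eq:m}
m(\omega)=2\RE\,[D(\omega)^TK(\omega)]
\end{equation}
is an unknown contribution of the loop. Since $m$ is smooth, it can be removed by differencing, as is done for trends in nonparametric regression \cite{Rice}.

Divide $Q$ into consecutive blocks of $2b$ bins, ignoring any remainder. Let $Z_j$ be the sum of the $\psi_k$ over the first half of block $j$, minus their sum over the second half. We form a sandwich estimate \cite{Huber}:
\begin{equation}
\label{eq:sandwich}
\hat\Sigma=\hat J^{-1}\hat V\hat J^{-1},\qquad \hat J=\nabla^2\Lambda(\hat\theta),\qquad \hat V=\sum_jZ_jZ_j^T .
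\end{equation}

\noindent\textbf{Result 2.} \emph{Under H1--H4, if $b\to\infty$ and $b/L^{2/3}\to0$, then $\hat\Sigma-\Sigma=o_P(1/L)$. Hence $\hat\Sigma^{-1/2}(\hat\theta-\theta_0)$ converges in distribution to a standard normal vector.}
\medskip

Ellipsoids and single-parameter error bars built from $\hat\Sigma$ thus have asymptotically exact coverage, and there is no need to thin out the DFT coefficients.

\subsection{Precision of the fit}

The window and the overlap enter our bound through two numbers. The first is $B=\max_t\sum_sv(t-(s-1)h)^2$. The second is the largest eigenvalue $\lambda$ of the overlap matrix $\int v(t)\,v(t+(s-s')h)\,dt$. That matrix is positive definite with trace $N_s$, so $\lambda<N_s$. We also define
\begin{equation}
I(\omega)=\RE\,[D^\dagger S_w^TD](\omega),\qquad \mathcal I=\sum_k\frac{I(\omega_k)}{R_k}.
\end{equation}
Inequalities between symmetric matrices are meant in the positive semidefinite order.

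\medskip\noindent\textbf{Result 3.} \emph{Assume H1--H4, and let $w$ be white Gaussian noise passed through a $q\times q$ matrix of filters. Then}
\begin{equation}
\label{eq:pathwise}
\Sigma\le\frac{B}{N_s-\lambda}\,J^{-1}+o(1/L)\le\frac{B}{2(N_s-\lambda)^2}\,\mathcal I^{-1}+o(1/L).
\end{equation}
\emph{Suppose instead of H4 that $g$ is stationary and ergodic, independent of $w$, of finite variance, and has a Gaussian floor. Let $S(\omega)/2\pi$ be the density of the absolutely continuous part of its spectrum. Then}
\begin{equation}
\label{eq:efficiency}
N\Sigma\le\frac{BN}{N_sL}\Big(1-\frac{\lambda}{N_s}\Big)^{-2}M^{-1}+o_P(1),\qquad
M=\int_{-\pi}^{\pi}\frac{I(\omega)}{S(\omega)}\frac{d\omega}{2\pi}.
\end{equation}

For $K=0$ and Gaussian noise, $M^{-1}/N$ is the asymptotic Cram\'er--Rao bound for a known PSD. In closed loop it is the covariance of the prediction-error method with a noise model of infinite order \cite{FL}, and the one attained in Theorem 4 of Ref.~\cite{Galrinho}. In Eq.~\ref{eq:efficiency} the density $S$ need not be continuous or bounded above, and spectral lines cost nothing.

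Eq.~\ref{eq:pathwise} also bears on the factor $\gamma$. The curvature of the rescaled log-likelihood $-\gamma N_s\Lambda$ suggests the covariance $(\gamma N_s\hat J)^{-1}$. With
\begin{equation}
\label{eq:gamma}
\gamma=\frac{1-\lambda/N_s}{B},
\end{equation}
this never underestimates $\Sigma$ asymptotically, whatever the noise and the loop.

\subsection{Why the whole band is needed}

Data are often low-passed, or fitted only below some frequency $\omega_c$. With feedback this is not harmless. The first part of the next result is the counterpart, for the LL, of the Jacobian term of Refs.~\cite{Engle,PS}. The second shows that the defect is not specific to the LL.

\medskip\noindent\textbf{Result 4.} \emph{Let $0<\omega_c<\pi$.}

\emph{(a) Assume H1--H4, and restrict the sum in Eq.~\ref{eq:LL} to $\omega_k\le\omega_c$. If $\int_0^{\omega_c}m(\omega)\,d\omega\ne0$, its minimiser is not consistent.}

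\emph{(b) Let $p=q=1$ and $G_\theta=\theta$. For every $\theta_1>0$ there are two systems obeying H2 and H3, with stationary Gaussian noises of smooth positive PSD and with true parameters $0$ and $\theta_1$, for which $(a,x)$ has the same spectral matrix on $|\omega|\le\omega_c$.}
\medskip

After an ideal low-pass filter the two systems of part (b) produce identically distributed data, so no estimate is consistent for both.

\subsection{Summary of the fitting procedure}

\begin{enumerate}
\item Keep the data at a sampling rate at which the loop has a delay of at least one sample.
\item Form $N_s\ge q+2$ windowed stretches, and minimise Eq.~\ref{eq:LL} over all bins up to the Nyquist frequency.
\item Compute the parameter errors from Eq.~\ref{eq:sandwich}, for instance with $b\approx\sqrt L$.
\item Take $|r_k(\hat\theta)|^2/N_s$ as the periodogram of the background.
\end{enumerate}

Fixed points of iteratively re-weighted least squares are stationary points of $\Lambda$ \cite{Vitale}. That algorithm may be used in step 2, provided it reaches the global minimum and its weights are not smoothed over frequency. Smoothing would spoil the exact cancellation of the noise from the loop term.

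\section{\label{sec:examples}Application to two examples}

\subsection{Choice of the window}

Take the sine window $v(t)=\sqrt2\sin\pi t$ with half overlap, $h=1/2$. The squared windows of adjacent stretches add up to a constant, and $B=2$. Also $N=(N_s+1)L/2$, and adjacent stretches have overlap $1/\pi$, so $\lambda<1+2/\pi<1.64$. The factor multiplying $M^{-1}$ in Eq.~\ref{eq:efficiency} is then at most
\begin{equation}
\Big(1+\frac1{N_s}\Big)\Big(1-\frac{1.64}{N_s}\Big)^{-2}=1+\frac{4.28}{N_s}+O(N_s^{-2}).
\end{equation}
It can be brought arbitrarily close to one by a choice of $N_s$ that does not depend on the noise or on the loop.

For the Hann window with half overlap, $B=8/3$ and $\lambda<4/3$. With $N_s=9$, Eq.~\ref{eq:gamma} shows that $\gamma=0.31$ is always safe.

\subsection{A loop with a one-sample delay}

Let $G_\theta=\theta$ and $x[n]=\kappa g[n-1]+w[n]$, with $\kappa\ne0$ and $w$ white of variance $S_w$. Let $g$ be as in the second part of Result 3, with second moments $c_j=\E\,g[0]g[j]$.

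The error of ordinary least squares tends to $\kappa c_1/(\kappa^2c_0+S_w)$, which is not zero unless $c_1=0$. The band-limited LL fails even for white noise, because $\int_0^{\omega_c}m\,d\omega=2\kappa\sin\omega_c$ is not zero for any $0<\omega_c<\pi$. The whole-band LL is consistent, and its bound, set by $M=S_w\int S^{-1}d\omega/2\pi$, does not depend on the gain $\kappa$.

\section{\label{sec:disc}Discussion and conclusions}

The results of Sec.~\ref{sec:method} show that:
\begin{itemize}
\item The LL does not need the noise to be stationary or Gaussian, the DFT coefficients to be independent, or the subtracted series to be free of feedback.
\item Valid error estimates follow from the per-bin gradients of the fit itself.
\item For stationary noise, this robustness costs only a factor $1+O(1/N_s)$ in covariance.
\item With an unknown loop, discarding a part of the band can destroy identifiability.
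\end{itemize}

The results have limits. They are asymptotic, with constants that depend on the dynamic range of the data, and we have not tested them numerically. The loop must be linear and time invariant. Readout noise that enters $x$ and $g$ in the same sample violates H2. The window must vanish at its ends, which the Blackman--Harris window does only approximately.

Most importantly, the excitation must be Gaussian and broadband. This fits the decomposition of noise on other noisy channels, and calibrations driven by injected noise. It does not cover calibrations with a few sinusoids, and we draw no conclusion about those of LPF. In this respect Ref.~\cite{Galrinho} is more general, as it admits non-Gaussian excitations. It also attains $M^{-1}$ exactly, under its stronger hypotheses on the noise.

\section{\label{app:dft}Appendix: properties of DFT coefficients}

In the appendices, $c$ and $C$ denote positive constants. They may depend on the system, the window, $h$, $N_s$, $k_0$ and $A$, but not on $L$, $k$, $\theta$ or the particular noise record. We take $L$ large and write $v_n=v(n/L)$. By causality we may set $g[n]=0$ for $n\ge N$ without changing the data.

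\subsection{Power}

For a real series $z$, Parseval's identity and the symmetry $\tilde z_{L-k}=\tilde z_k^*$ give
\begin{equation}
\label{eq:parseval}
\sum_k|\tilde z_k|^2\le\frac B2\sum_{n=0}^{N-1}|z[n]|^2 .
\end{equation}
Together with H4, this implies
\begin{equation}
\label{eq:Rbounds}
\sum_k\big(R_k+R_k^{-1}+\log^2R_k\big)\le CL,\qquad cL^{-2/3}\le R_k\le CL .
\end{equation}

If $f$ is a strictly causal filter, then $\sum_{k=0}^{L-1}f(\omega_k)=L\sum_{j\ge1}f_{jL}$, whose modulus is at most $\|f\|$. Since $f(\omega_{L-k})=f(\omega_k)^*$, and $Q$ omits only a fixed number of bins from the half circle,
\begin{equation}
\label{eq:sumrule}
\Big|\sum_k\RE f(\omega_k)\Big|\le C\|f\| .
\end{equation}

\subsection{Filtering}

Let $F$ be a filter, and let $z$ be a series with $\E\sum_{-j\le n<N+j}z[n]^2\le C(L+j)$ for all $j\ge0$. This holds for $g$ and for the components of $w$, and by Minkowski's inequality also for those of $x$. We claim that
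\begin{equation}
\label{eq:filter}
\E\sum_k\big|\widetilde{(F*z)}_k-F(\omega_k)\tilde z_k\big|^2\le C\|F\|^2/L .
\end{equation}
Consider a pure delay by $j$ samples and a single stretch. The difference on the left is
\begin{equation}
\frac1{\sqrt L}\sum_{n}(v_n-v_{n-j})\,z[n_s+n-j]\,e^{-i\omega_kn}.
\end{equation}
The summand is supported on two intervals of length $L$, so each residue modulo $L$ occurs at most twice. Also $|v_n-v_{n-j}|\le C\min(|j|/L,1)$. By Parseval's identity, the left side of Eq.~\ref{eq:filter} is then at most $C\min(j^2/L^2,1)(L+|j|)\le Cj^2/L$. Summing over $j$ with Minkowski's inequality proves the claim.

\subsection{Covariances}

Regard $W_k$ as a real Gaussian vector of dimension $2N_sq$, and put $\nu_k=\min(k,L/2-k)$. For $k,l\in Q$:
\begin{enumerate}
\item[(i)] The cross-covariance of $W_k$ and $W_l$ has norm at most $C/[1+(k-l)^2]$.
\item[(ii)] The mean product of any two complex entries of $W_k$, neither conjugated, has modulus at most $C/\nu_k^2$.
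\item[(iii)] The covariance of $W_k$ has eigenvalues between $c$ and $C$.
\end{enumerate}

Let $\hat v(\omega)=L^{-1/2}\sum_nv_ne^{-i\omega n}$. The second differences of $v_n$ have absolute sum at most $C/L$. Two summations by parts therefore give $|\hat v(\omega)|\le C\sqrt L/(1+L^2\omega^2)$ for $|\omega|\le\pi$. Since $S_w$ is bounded, the mean product of an entry of $W_k$ and the conjugate of an entry of $W_l$ has modulus at most
\begin{equation}
C\int_{-\pi}^\pi|\hat v(\omega_k-\omega)|\,|\hat v(\omega_l-\omega)|\,d\omega\le\frac{C}{1+\operatorname{dist}(k,l)^2},
\end{equation}
where the distance is taken modulo $L$. Products without conjugation correspond to replacing $l$ with $-l$. As $\operatorname{dist}(k,-l)\ge|k-l|$ and $\operatorname{dist}(k,-k)=2\nu_k$, this proves (i), (ii) and the upper bound in (iii).

Since $S_w$ is bounded below, the lower bound in (iii) follows if, for every $\zeta\in\mathbb C^{N_s}$, the real sequence
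\begin{equation}
\phi[n]=\frac1{\sqrt L}\sum_sv_{n-n_s}\RE\big(\zeta_se^{-i\omega_k(n-n_s)}\big)
\end{equation}
satisfies $|\phi|\ge c|\zeta|$. Consider the interval $hL/3\le n-n_s\le2hL/3$. There the stretches after the $s$th vanish, and $v_{n-n_s}\ge c$. The mean of $e^{2i\omega_kn}$ over this interval has modulus at most $1-c$, because $2\omega_k$ is at least $4\pi/L$ away from any multiple of $2\pi$. The $s$th term thus has norm at least $c|\zeta_s|$ on the interval. It follows that $c|\zeta_s|\le|\phi|+C\sum_{s'<s}|\zeta_{s'}|$, and induction on $s$ gives the bound.

For two jointly Gaussian vectors, the correlation between a square-integrable function of one and such a function of the other is at most their largest canonical correlation \cite{KR}. Hence (i) and (iii) imply, for any square-integrable real functions $f_k$,
\begin{equation}
\label{eq:var}
\Var\sum_kf_k(W_k)\le C\sum_k\Var f_k(W_k).
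\end{equation}

\subsection{An envelope}

Let $\sigma_k\le1$ be the smallest singular value of the $N_s\times(q+1)$ matrix $(g_k/\sqrt{R_k},\,W_k)$. Define
\begin{equation}
Y_k=\frac{(1+|W_k|)(1+R_k^{-1/2})}{\sigma_k}\ge1 .
\end{equation}
We claim that $\E[(1+|W_k|)^3\sigma_k^{-3}]\le C$.

By (iii), the density of $W_k$ is at most a constant times that of a matrix $W$ with independent circular Gaussian entries of a common variance. It suffices to treat $W$, and by unitary invariance we may take $g_k/\sqrt{R_k}$ to be the first basis vector. Let $W'$ be $W$ without its first row. Back substitution gives $\sigma_k^{-1}\le C(1+|W|)[1+1/\sigma_{\min}(W')]$.

Now $\sigma_{\min}(W')^{-2}$ is at most the sum of the inverse squared distances of the columns of $W'$ from the span of the other columns. Each squared distance is a gamma variable of shape $N_s-q\ge2$. So $\E\,\sigma_{\min}(W')^{-7/2}<\infty$, and H\"older's inequality proves the claim. With H4 we obtain
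\begin{equation}
\label{eq:Y}
\sum_kY_k^3=O_P(L),\qquad \max_kY_k=O_P(L^{1/3}),\qquad \sum_kY_k^4=O_P(L^{4/3}).
\end{equation}

\subsection{Random noise}

For stationary $g$, the maximal ergodic inequality shows that the first bound in Eq.~\ref{eq:H4} fails with probability at most $\E\,g[0]^2/A$. If $g$ has a Gaussian floor, condition on the rest of the noise. By the lower bound in (iii), applied to the floor, $g_k$ has a bounded density on $\mathbb R^{2N_s}$. Since $2N_s>3$, the mean of $R_k^{-3/2}$ is bounded. By Markov's inequality, the second bound fails with probability $O(1/A)$.

\section{\label{app:main}Appendix: proof of Results 1 and 2}

\subsection{Removing the window error}

Put $t_k=\tilde a_k-g_k-\tilde x_kG_{\theta_0}(\omega_k)$ and $T_k=\tilde x_k-W_k-g_kK_k^T$. Then, exactly,
\begin{equation}
r_k(\theta)=\rho_k(\theta)+t_k-T_k\Delta_k .
\end{equation}
Let $\tau_k=|t_k|+|T_k|$. Eq.~\ref{eq:filter} gives $\sum_k\tau_k^2=O_P(1/L)$, so that $\max_k\tau_kY_k=O_P(L^{-1/6})$. We work on the event, of probability tending to one, that this maximum is below a sufficiently small constant.

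Since $K$ is bounded, $|\alpha_k|^2+|\Delta_k|^2\ge c$. By the definition of $\sigma_k$, for all $\theta\in\Theta$,
\begin{equation}
\label{eq:lower}
|\rho_k|^2\ge\sigma_k^2\big(|\alpha_k|^2R_k+|\Delta_k|^2\big)\ge c/Y_k^2 .
\end{equation}
Let $\Lambda^\circ(\theta)=\sum_k\log|\rho_k(\theta)|^2$. By Eq.~\ref{eq:lower} and the Cauchy--Schwarz inequality,
\begin{equation}
\label{eq:global}
\sup_\Theta|\Lambda-\Lambda^\circ|\le C\sum_k\tau_kY_k=O_P(1),\qquad
\sup_\Theta|\nabla\Lambda^\circ|\le C\sum_k\big(\sqrt{R_k}+Y_k\big)Y_k=O_P(L).
\end{equation}

\subsection{Consistency}

Fix $\theta\ne\theta_0$, and put $f_k(W_k)=\log(|\rho_k|^2/R_k)$. Then $\Lambda^\circ(\theta)-\Lambda^\circ(\theta_0)=\sum_kf_k$. From Eq.~\ref{eq:lower} and $|\rho_k|^2\le CR_kY_k^2$ we have
\begin{equation}
|f_k|\le C+2\log Y_k+|\log R_k| ,
\end{equation}
and hence $\E f_k^2\le C(1+\log^2R_k)$. Eqs.~\ref{eq:Rbounds} and \ref{eq:var} give $\sum_k(f_k-\E f_k)=O_P(\sqrt L)$.

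The same bound on $f_k$ holds with $W_k$ replaced by $e^{i\varphi}W_k$, which leaves $Y_k$ unchanged. By (ii) and (iii), the Gaussian laws of $W_k$ and $e^{i\varphi}W_k$ are at Hellinger distance at most $C/\nu_k^2$. The Cauchy--Schwarz inequality then gives
\begin{equation}
\big|\E f_k(W_k)-\E f_k(e^{i\varphi}W_k)\big|\le C(1+|\log R_k|)/\nu_k^2 .
\end{equation}
These errors sum to $O(\log L)$, so we may average over a uniform phase $\varphi$.

Let $\xi=W_k\Delta_k$ and $\xi_\parallel=g_k^\dagger\xi/\sqrt{R_k}$. Then
\begin{equation}
|\alpha_kg_k-e^{i\varphi}\xi|^2=\big|\alpha_k\sqrt{R_k}-e^{i\varphi}\xi_\parallel\big|^2+|\Pi_k\xi|^2 .
\end{equation}
For $y\ge0$ the function $z\mapsto\log(|z|^2+y)$ is subharmonic. The $\varphi$-average of the logarithm of this expression is therefore at least $\log(|\alpha_k|^2R_k+|\Pi_k\xi|^2)$. This last quantity is convex in $\log|\Pi_k\xi|^2$, and (iii) gives $\E\log|\Pi_k\xi|^2\ge\log(c_*|\Delta_k|^2)$ for a constant $c_*>0$. Jensen's inequality now yields
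\begin{equation}
\label{eq:drift}
\sum_k\E f_k\ge\sum_k\log\Big(|\alpha_k|^2+\frac{c_*|\Delta_k|^2}{R_k}\Big)-C\log L .
\end{equation}

Take $\eta\in(0,1]$, and write the summand on the right as $\log(|\alpha_k|^2+\eta|\Delta_k|^2)+\delta_k$. The first part is a continuous even function of $\omega_k$, with non-negative integral by Eq.~\ref{eq:jensen}. Its sum is thus at least $-o(L)$.

For the second part, $\delta_k\ge-\eta R_k/c_*$ for every $k$. Also, $\Delta$ is continuous and not identically zero, and $\sum_kR_k\le CL$. So there are constants $c_1,C_1>0$, depending on $\theta$ but not on $\eta$, such that at least $c_1L$ bins have both $|\Delta_k|\ge c_1$ and $R_k\le C_1$. For $\eta\le c_*/(2C_1)$, each of these bins has $\delta_k\ge c_2>0$, with $c_2$ independent of $\eta$. Hence $\sum_k\delta_k\ge(c_1c_2-C\eta)L$.

Choosing $\eta$ small, we find $c_\theta>0$ such that $\Lambda^\circ(\theta)-\Lambda^\circ(\theta_0)\ge c_\theta L$ with probability tending to one. Given $\epsilon>0$, the gradient in Eq.~\ref{eq:global} is at most $C_\epsilon L$ with probability at least $1-\epsilon$. On that event, half of the gap persists on the ball of radius $c_\theta/(2C_\epsilon)$ around $\theta$. Finitely many such balls cover the complement in $\Theta$ of any open neighbourhood of $\theta_0$. With the first bound in Eq.~\ref{eq:global}, this proves that $\hat\theta\to\theta_0$ in probability.

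\subsection{Local expansion}

Let $\Omega\subset\Theta$ be a ball around $\theta_0$ on which $|\alpha|\ge1/2$ at all frequencies. On $\Omega$ we have $|\rho_k|\ge\sigma_k\sqrt{R_k}/2$. The $\theta$-derivatives of $\rho_k$ up to third order are therefore at most $CY_k|\rho_k|$. The difference $r_k-\rho_k$ and its derivatives are at most $C\tau_k\le C\tau_kY_k|\rho_k|$. It follows that, on $\Omega$,
\begin{align}
\big|\nabla^j\log|\rho_k|^2\big|&\le CY_k^j, & j&=1,2,3,\label{eq:d1}\\
\big|\nabla^j\log|r_k|^2-\nabla^j\log|\rho_k|^2\big|&\le C\tau_kY_k^{j+1}, & j&=1,2.\label{eq:d2}
\end{align}
Summing, and using Eq.~\ref{eq:Y}, we get uniformly on $\Omega$
\begin{equation}
\label{eq:local}
\nabla\Lambda-\nabla\Lambda^\circ=O_P(L^{1/6}),\qquad
\nabla^2\Lambda-\nabla^2\Lambda^\circ=O_P(L^{1/2}),\qquad
\nabla^3\Lambda^\circ=O_P(L).
\end{equation}

At $\theta_0$, the gradient of $\log|\rho_k|^2$ is $-m(\omega_k)-u_k$. The filter $D^TK$ is strictly causal, so Eq.~\ref{eq:sumrule} gives $\sum_km(\omega_k)=O(1)$. Therefore
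\begin{equation}
\label{eq:score}
\nabla\Lambda(\theta_0)=-\sum_ku_k+O_P(L^{1/6}).
\end{equation}

For the Hessian, let primes denote derivatives at $\theta_0$ along a unit vector $e$, and put $d=De$. With $\beta=\Delta/\alpha$ we have $\beta'=d$ and
\begin{equation}
\log|\rho_k|^2=\log|\alpha_k|^2+\log|g_k-W_k\beta_k|^2 .
\end{equation}
The second derivative of the first term is $-2\RE[K^TG''+(K^Td)^2]$ evaluated at $\omega_k$. The bracket is a strictly causal filter, so the sum over $k$ is $O(1)$.

For the second term, put now $\xi=W_kd_k$, with $\xi_\parallel$ defined as before. Its second derivative is
\begin{equation}
\frac{2}{R_k}\Big[\,|\Pi_k\xi|^2-\RE\,(\xi_\parallel^2)-\RE\,(g_k^\dagger W_k\beta_k'')\Big].
\end{equation}
The means of the first of these three terms sum to $e^TJe$. By (ii) and Eq.~\ref{eq:Rbounds}, those of the second sum to at most $C\sum_k(\nu_k^2R_k)^{-1}=O(L^{2/3})$ in modulus. The third has zero mean. By Eq.~\ref{eq:var}, the variance of the total is at most $C\sum_k(R_k^{-2}+R_k^{-1})=O(L^{4/3})$. Together with Eq.~\ref{eq:local}, this gives, uniformly on $\Omega$,
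\begin{equation}
\label{eq:hess}
\nabla^2\Lambda(\theta)=J+O_P(L^{2/3})+O_P(L)\,|\theta-\theta_0| .
\end{equation}

\subsection{Bounds on $J$ and $V$}

The upper bounds $J,V\le CL$ follow from (iii) and Eqs.~\ref{eq:Rbounds} and \ref{eq:var}. By H1, $\sum_k|d_k|\ge cL$ uniformly in $e$. Hence, by (iii) and the Cauchy--Schwarz inequality,
\begin{equation}
e^TJe\ge c\sum_k\frac{|d_k|^2}{R_k}\ge c\,\frac{(\sum_k|d_k|)^2}{\sum_kR_k}\ge cL .
\end{equation}

For $V$, we must exclude cancellations among the correlated bins. Write $e^T\sum_ku_k=\ell(w)$, where
\begin{equation}
\ell(z)=2\sum_k\frac{\RE\,(g_k^\dagger\tilde z_kd_k)}{R_k}
\end{equation}
is a linear functional of a real record $z$ with $N$ samples and $q$ channels. By H3, $e^TVe\ge c|\ell|^2$, where $|\ell|$ is the norm of the functional.

Choose $z$ by passing the restriction of $g$ to $[0,N)$ through the time-reversed filters, of transfer function $d(\omega)^*$. Then $|z|^2\le CL$. By Eq.~\ref{eq:filter}, $\tilde z_k$ equals $g_kd_k^\dagger$ up to errors whose squares sum to $O(1/L)$. So $\ell(z)=2\sum_k|d_k|^2+O(1)\ge cL$. This gives $|\ell|^2\ge cL$, and hence $V\ge cL$.

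With probability tending to one, $\hat\theta$ is interior to $\Omega$ and $\nabla\Lambda(\hat\theta)=0$. Integrating Eq.~\ref{eq:hess} along the segment from $\theta_0$ to $\hat\theta$, and using Eq.~\ref{eq:score}, we obtain Eq.~\ref{eq:expansion}. Finally,
\begin{equation}
\frac{|r_k(\hat\theta)-g_k|}{\sqrt{R_k}}\le C\big(|\hat\theta-\theta_0|+\tau_k\big)Y_k=O_P(L^{-1/2})\,Y_k ,
\end{equation}
with a prefactor uniform in $k$. Eq.~\ref{eq:Y} then gives the statements on the periodogram. This proves Result 1.

\subsection{The covariance estimate}

Eq.~\ref{eq:hess} gives $\hat J=J+o_P(L)$, so it remains to show that $\hat V=V+o_P(L)$. By Eqs.~\ref{eq:d1} and \ref{eq:d2},
\begin{equation}
\psi_k=-u_k-m(\omega_k)+\varepsilon_k,\qquad
\sum_k|\varepsilon_k|^2\le O_P(1/L)\sum_kY_k^4=O_P(L^{1/3}).
\end{equation}
Let $Z_j^\circ$ be defined like $Z_j$, with $-u_k$ in place of $\psi_k$. Since $m$ is Lipschitz, it contributes $O(b^2/L)$ to each $Z_j$. Thus
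\begin{equation}
\sum_j|Z_j-Z_j^\circ|^2=O(b^3/L)+O_P(bL^{1/3})=o_P(L).
\end{equation}
By the Cauchy--Schwarz inequality, it suffices to prove that $\sum_j(e^TZ_j^\circ)^2=e^TVe+o_P(L)$ for each $e$.

By (i), $|\operatorname{Cov}(u_k,u_l)|\le C(R_k^{-1}+R_l^{-1})/[1+(k-l)^2]$. In the difference between the mean of $\sum_j(e^TZ_j^\circ)^2$ and $e^TVe$, all pairs $(k,l)$ within one half-block cancel. Let $y_k\ge1$ be the distance from $k$ to the nearest integer outside its half-block, with $y_k=1$ for the ignored bins. By H\"older's inequality and H4, the difference is at most
\begin{equation}
C\sum_k\frac1{R_ky_k}\le CL^{2/3}\Big(\sum_ky_k^{-3}\Big)^{1/3}\le CL^{2/3}(L/b+b)^{1/3}=o(L).
\end{equation}

The variables $e^TZ_j^\circ$ are jointly Gaussian, and their covariance matrix has trace $O(L)$. By Eq.~\ref{eq:var}, its largest eigenvalue is at most $C$ times the largest sum of $R_k^{-1}$ over one block, which is $O(L^{2/3}b^{1/3})=o(L)$. The variance of $\sum_j(e^TZ_j^\circ)^2$ is at most twice the product of the trace and this eigenvalue, and so is $o(L^2)$. This proves Result 2.

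\section{\label{app:rest}Appendix: proof of Results 3 and 4}

\subsection{Precision}

Write $w=F*\epsilon$, with $\epsilon$ standard white noise, so that $S_w=FF^\dagger$. By Eq.~\ref{eq:filter}, $W_k$ equals $\tilde\epsilon_kF_k^T$ up to errors of total mean square $O(1/L)$. By Eq.~\ref{eq:Rbounds}, this replacement changes $\sqrt{e^TVe}$ and $\sqrt{e^TJe}$ by $O(1)$, and hence $V$ and $J$ by $o(L)$.

After the replacement $W_kd_k=\tilde\epsilon_kF_k^Td_k$, where $|F_k^Td_k|^2=e^TI(\omega_k)e$. The Cauchy--Schwarz inequality and Eq.~\ref{eq:parseval} show that $e^T\sum_ku_k$ is a linear functional of $\epsilon$ with squared norm at most $2B\,e^T\mathcal Ie$. Therefore
\begin{equation}
V\le2B\,\mathcal I+o(L).
\end{equation}
The complex covariance of $\tilde\epsilon_kF_k^Td_k$ is $e^TI(\omega_k)e$ times a matrix that is unitarily equivalent to a Riemann sum for the overlap matrix. That matrix has trace $N_s+o(1)$, and projecting out one direction removes at most $\lambda+o(1)$ of it. Therefore
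\begin{equation}
J\ge2(N_s-\lambda)\,\mathcal I-o(L).
\end{equation}
The eigenvalues of $\mathcal I$ are of order $L$, by the argument used for $J$. The last two inequalities thus give Eq.~\ref{eq:pathwise}.

Now let $g$ be stationary and ergodic, with spectral measure $\mu$. Put $P_k=R_k/N_s$, and let $\mu_L$ be the measure with mass $P_k/L$ at $\omega_k$, for $0\le k<L$. Apart from at most $|j|$ wrap-around terms per stretch, which are negligible, its $j$th Fourier coefficient is the average over stretches of
\begin{equation}
\frac1L\sum_nv_nv_{n+j}\,g[n_s+n]\,g[n_s+n+j].
\end{equation}
Approximating $v^2$ by step functions and using the mean ergodic theorem, we see that this tends to $\E\,g[0]g[j]$ in probability. So $\mu_L\to\mu$ weakly, in probability.

Put $\iota(\omega)=e^TI(\omega)e$. For any even continuous function $\phi$ we have $\iota/P_k\ge2\phi\sqrt\iota-\phi^2P_k$ at each $\omega_k$. Summing gives
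\begin{equation}
\frac{2N_s}{L}\,e^T\mathcal Ie\ge\int_{-\pi}^\pi2\phi\sqrt\iota\,\frac{d\omega}{2\pi}-\int\phi^2d\mu-o_P(1).
\end{equation}
Consider the function equal to zero on a symmetric Lebesgue-null set carrying the singular part of $\mu$, and to $\sqrt\iota/S$ elsewhere. It is bounded, because of the Gaussian floor. It can be approximated by even continuous functions, in mean square with respect to both $\mu$ and Lebesgue measure. The difference of the two integrals then approaches $e^TMe$. Applying this to a finite net of unit vectors gives $2N_s\mathcal I/L\ge M-o_P(1)$. Substitution in Eq.~\ref{eq:pathwise} proves Eq.~\ref{eq:efficiency}.

\subsection{Restricted bands}

For part (a) of Result 4, note that Eqs.~\ref{eq:d1} and \ref{eq:d2} hold bin by bin. The restricted sum therefore has Hessian $O_P(L)$ uniformly on $\Omega$, and its gradient at $\theta_0$ is
\begin{equation}
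-\frac{L}{2\pi}\int_0^{\omega_c}m(\omega)\,d\omega+O_P(\sqrt L).
\end{equation}
If the integral is not zero, any stationary point $\theta\in\Omega$ has $|\theta-\theta_0|^{-1}=O_P(1)$. The minimiser thus cannot converge to $\theta_0$.

For part (b), take a smooth function $\chi\ge0$, not identically zero, with compact support in $(\omega_c,\pi)$. Define $f_j=\int\chi(\varphi)\sin j\varphi\,d\varphi$ for $j\ge1$, and $f_j=0$ otherwise. These coefficients decay faster than any power, so $f$ is a strictly causal filter. For $|z|<1$,
\begin{equation}
\sum_{j\ge1}z^j\sin j\varphi=\frac{z\sin\varphi}{1-2z\cos\varphi+z^2}.
\end{equation}
Letting $z\to e^{-i\omega}$, we find that for $|\omega|\le\omega_c$
\begin{equation}
f(\omega)=\int\frac{\chi(\varphi)\sin\varphi}{2(\cos\omega-\cos\varphi)}\,d\varphi ,
\end{equation}
which is real and positive.

Scale $\chi$ so that $\theta_1\|f\|<1/2$. Let $f_+$ be a smooth, even, positive function that equals $f$ on the band and has $\theta_1f_+<1$ everywhere. With $S$ the PSD of $g$, the two systems are
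\begin{align}
\theta_0&=0, & K&=0, & S&=1, & S_w&=\frac{f_+}{\theta_1(1-\theta_1f_+)},\\
\theta_0&=\theta_1, & K&=-f, & S&=\frac1{1-\theta_1f_+}, & S_w&=\frac{f_+}{\theta_1}.
\end{align}
In the first, $S_{aa}=1$, $S_{xa}=0$ and $S_{xx}=S_w$. In the second, for $|\omega|\le\omega_c$,
\begin{align}
S_{xx}&=f^2S+S_w=\frac{f}{\theta_1(1-\theta_1f)},\\
S_{xa}&=\theta_1S_{xx}-fS=0,\\
S_{aa}&=\theta_1^2S_{xx}-2\theta_1fS+S=1 .
\end{align}
The two spectral matrices agree on the band, which proves Result 4.

\end{document}
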